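\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\B{\mathcal{B}}
\def\R{\mathbb{R}}
\newcommand{\sect}[1]{\vspace{0.5cm}\noindent{\bf #1}\par\nobreak\vspace{0.3cm}\noindent\ignorespaces}
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Maximally superintegrable self--dual metrics}\\[0.4cm]
{\LARGE\bf with Killing tensors of arbitrary rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8cm

\begin{abstract}\noindent
Self--dual vacuum metrics of signature $(2,2)$ with a covariantly constant vector, which include all self--dual Eisenhart lifts, are specified by one curvature function. Their geodesic flow is shown to be maximally superintegrable, by Killing tensors of unrestricted rank, if and only if a homogeneous extension of this function obeys a linear differential equation with constant coefficients. The metrics of Filyukov and Galajinsky correspond to an equation of the first order. For each $d\geq2$, geodesically complete self--dual spacetimes are built whose Killing tensors are freely generated by three Killing vectors, the metric, and three irreducible tensors of rank $d$. Compact spacetimes with an irreducible Killing tensor of any rank are found, and the criterion is extended to higher dimensions.
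\end{abstract}

\sect{1. Introduction}
Many known spacetimes with irreducible Killing tensors of rank greater than two come from the Eisenhart lift \cite{Eis}, which turns a polynomial integral of a mechanical system into a Killing tensor of a metric with a covariantly constant null vector. Integrable tops give ranks three and four \cite{GHKW}, and the Calogero model gives ranks which grow with the dimension \cite{G}. More recent constructions can be found in \cite{GOKK,G2}. For Lorentzian pp--waves, the Killing tensor equations have been studied at fixed low ranks \cite{KT,KS,GZ}.

The metrics in \cite{GHKW,G} do not solve the vacuum Einstein equations. Cariglia and Galajinsky \cite{CG} obtained vacuum solutions by passing to ultrahyperbolic signature. These include an anti--self--dual metric with a third rank Killing tensor, but they are geodesically incomplete, and both completeness and higher ranks were raised there as open problems. Filyukov and Galajinsky \cite{FG} then considered the self--dual metrics
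\be\label{FG}
d\tau^2=-2\left(a+bx+V(y)\right)dt^2+2dtds+2dxdy.
\ee
They showed that for $b=0$ the geodesic flow is complete and maximally superintegrable, owing to five Killing vectors and a second rank Killing tensor. In the literature known to us, three remains the highest irreducible rank for a self--dual vacuum metric, and two for a complete one.

The purpose of this work is to decide, with no restriction on the rank, which self--dual vacuum metrics with a covariantly constant vector have maximally superintegrable geodesic flows. Such a metric has a single curvature component $\kappa(q_1,q_2)$. We prove that maximal superintegrability is equivalent to
\be\label{crit}
P\left(\frac{\partial}{\partial Z_0},\frac{\partial}{\partial Z_1},\frac{\partial}{\partial Z_2}\right)\hat\kappa=0,
\qquad
\hat\kappa=Z_0^{-4}\,\kappa\left(\frac{Z_1}{Z_0},\frac{Z_2}{Z_0}\right),
\ee
for some nonzero homogeneous polynomial $P$. The family in \cite{FG} corresponds to a linear $P$. Polynomials of degree $d$ lead to complete spacetimes with irreducible Killing tensors of rank $d$, and for these we determine the Killing tensors of all ranks. Our tools are classical: the Saint--Venant compatibility operator \cite{Sh}, the projective invariance of the Killing equation \cite{East}, and the argument behind Ostrowski's theorem on the algebraic independence of integrals \cite{Os}.

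Throughout, all functions are smooth, and a Killing tensor of rank $m$ is identified with a first integral which is a homogeneous polynomial of degree $m$ in momenta. It is irreducible if it is not a polynomial in the metric and Killing tensors of lower rank. A geodesic flow in $N$ dimensions is called maximally superintegrable if it has $2N-1$ functionally independent Killing tensors.

Sect.~2 describes the metrics and collects three auxiliary facts. In Sect.~3 we count the independent Killing tensors, prove the criterion (\ref{crit}), and solve it for polynomials without repeated factors and for the metrics (\ref{FG}) with $b\ne0$. Complete and compact examples of any rank occupy Sect.~4. Higher dimensions are treated in Sect.~5, and open questions are listed in Sect.~6.

\sect{2. Self--dual metrics with a covariantly constant vector}
Suppose that a self--dual vacuum metric of signature $(2,2)$ has a nonzero parallel vector. One of the two real spin bundles is flat, so locally it has a parallel basis. Contracting the vector with this basis gives a nonzero parallel spinor of the other chirality. Its products with the basis spinors are two parallel vectors, null and mutually orthogonal. Let $dq_1$, $dq_2$ be the dual one--forms. The two vectors commute and annihilate $q_i$, so they can be written as $\partial/\partial\xi_i$. This yields the well known form \cite{W,Pl}
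\be\label{metric}
d\tau^2=2dq_id\xi_i-2\Phi_{ij}(q)dq_idq_j .
\ee
Repeated indices taking the values $1,2$ are summed, and $\partial_i=\partial/\partial q_i$. Conversely, for any $\Phi_{ij}$ the curvature of (\ref{metric}) is a multiple of the square of the totally null form $dq_1\wedge dq_2$, with the coefficient
\be
\kappa=\partial_2^2\Phi_{11}-2\partial_1\partial_2\Phi_{12}+\partial_1^2\Phi_{22}.
\ee
The metric is therefore Ricci--flat, and self--dual for a suitable orientation. The metrics (\ref{FG}) take the form (\ref{metric}) with
\be\label{FGk}
q=\left(t,\,y+\tfrac12bt^2\right),\qquad \xi=(s-bxt,\,x),\qquad \kappa=V''\left(q_2-\tfrac12bq_1^2\right).
\ee
We let $q$ range over an open rectangle $\Omega$, possibly the whole plane, and $\xi$ over any connected open set. The analysis thus covers local Killing tensors as well as global ones.

Denote the momenta conjugate to $q_i$ and $\xi_i$ by $\pi_i$ and $v_i$, and put $\Phi=\Phi_{ij}v_iv_j$. The geodesic Hamiltonian and the equations of motion are
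\be\label{eom}
H=v_i\pi_i+\Phi,\qquad
\dot q_i=v_i,\quad \dot v_i=0,\quad \dot\pi_i=-\partial_i\Phi,\quad \dot\xi_i=\pi_i+\frac{\partial\Phi}{\partial v_i}.
\ee
The point $q$ moves uniformly along a line, and $\pi$, $\xi$ follow by quadratures. Hence every metric (\ref{metric}) defined on $\R^4$ is geodesically complete. There are always three Killing vectors,
\be
k_0=q_1v_2-q_2v_1,\qquad k_1=-v_2,\qquad k_2=v_1 .
\ee
Since $k_0+k_1q_1+k_2q_2=0$, they are homogeneous coordinates of the line traced by $q$.

Let $\B$ be the ring of polynomials in $v$ with coefficients smooth on $\Omega$, and let $\B_m$ be its part of degree $m$. On $\B$ the time derivative acts as $X=v_i\partial_i$. We need three facts.

\medskip\noindent
(a) {\it The kernel of $X$ on $\B$ is the polynomial ring $\R[k]=\R[k_0,k_1,k_2]$.}

This is the planar case of the theorem that all Killing tensors of flat space are polynomials in Killing vectors \cite{Th}. By the same theorem, the components of a flat Killing tensor of rank $m$ are polynomials of degree at most $m$ in Cartesian coordinates.

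\medskip\noindent
(b) {\it Every Killing tensor of (\ref{metric}) is a polynomial in $\pi$ and $\xi$ with coefficients in $\B$.}

Write $K=\sum K_m$, where $K_m$ has degree $m$ in $\pi$. Then $\dot K=0$ reads
\be
\pi_i\frac{\partial K_m}{\partial\xi_i}=-\left(X+\frac{\partial\Phi}{\partial v_i}\frac{\partial}{\partial\xi_i}\right)K_{m+1}+\partial_i\Phi\,\frac{\partial K_{m+2}}{\partial\pi_i}.
\ee
We use descending induction on $m$. If the right hand side is polynomial in $\xi$, then all $\xi$--derivatives of $K_m$ of sufficiently high order solve the flat Killing equation in $(\xi,\pi)$ at fixed $(q,v)$. They are polynomials in $\xi$ of degree at most $m$, so $K_m$ is polynomial in $\xi$ too.

\medskip
To state the third fact, define the Saint--Venant operator by
$$
\sigma\left(f(q)\,v_1^\alpha v_2^\beta\right)=\partial_2^\alpha(-\partial_1)^\beta f,
$$
so that $\sigma(\Phi)=\kappa$. To $F\in\B_m$ assign the function
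\be
\hat F=Z_0^{-m-2}\,\sigma(F)\left(Z_1/Z_0,Z_2/Z_0\right),\qquad Z_0>0,
\ee
and extend the assignment to $\B$ additively. In particular, $\hat\Phi$ is the function $\hat\kappa$ in (\ref{crit}). We write $D_A=\partial/\partial Z_A$, $A=0,1,2$. Capital indices are summed only where a sum is displayed.

\medskip\noindent
(c) {\it For $P\in\R[k]$ and $F\in\B$, one has $PF\in X\B$ if and only if $P(D)\hat F=0$.}

We first check the classical equality $\ker\sigma=X\B_{m-1}$ on $\B_m$. Clearly $\sigma X=0$. The converse is trivial for $m=0$. Let $m\geq1$, $F=v_1F'+v_2F''$ and $\sigma(F)=0$. Then $\partial_2\sigma(F')=\partial_1\sigma(F'')$, so $\sigma(F')=\partial_1h$ and $\sigma(F'')=\partial_2h$ for some $h$. Integrating in $q_2$, we find $G=g(q)v_1^{m-1}$ with $\sigma(G)=h$. By induction, $F'-\partial_1G=XG'$ and $F''-\partial_2G=XG''$, whence $F=X(G+v_1G'+v_2G'')$.

Next, the Leibniz rule gives
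\be\label{leib}
\sigma(q_1F)=q_1\sigma(F)-\sigma\left(\frac{\partial F}{\partial v_2}\right),\qquad
\sigma(q_2F)=q_2\sigma(F)+\sigma\left(\frac{\partial F}{\partial v_1}\right).
\ee
Together with Euler's identity this implies, for $F\in\B_m$,
$$
\sigma(k_0F)=-\partial_i\sigma(q_iF)=-(q_i\partial_i+m+2)\,\sigma(F),\qquad \sigma(k_iF)=\partial_i\sigma(F).
$$
These relations say that $\widehat{k_AF}=D_A\hat F$, and (c) follows.

Note that the shift $\xi_i\to\xi_i-G_i(q)$ adds $X(G_iv_i)$ to $\Phi$. By (c), the function $\kappa$ determines the metric up to such a change of coordinates.

\sect{3. Classification of maximally superintegrable geodesic flows}
Let us introduce three functions and three vector fields,
\begin{align}
&J_0=-\pi_2, && Y_0=-\partial_2,\nonumber\\
&J_1=v_1\xi_2-q_1\pi_2, && Y_1=-q_1\partial_2-v_1\frac{\partial}{\partial v_2},\nonumber\\
&J_2=q_2\pi_1-v_2\xi_1, && Y_2=q_2\partial_1+v_2\frac{\partial}{\partial v_1},
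\end{align}
along with the triples $\mu=(q_1,q_1,q_2)$ and $\nu=X\mu=(k_2,k_2,-k_1)$. Direct differentiation yields
\be\label{JY}
\dot J_A=-Y_A\Phi,\qquad [X,Y_A]=0,\qquad Y_Ak_B=\nu_A\delta_{AB}.
\ee
By (\ref{leib}), the functions $\sigma(Y_A\Phi)$ are $-\partial_2\kappa$, $-q_1\partial_2\kappa$ and $q_2\partial_1\kappa$. In homogeneous form,
\be\label{Yhat}
\widehat{Y_A\Phi}=-\nu_A(D)\left(Z_A\hat\kappa\right).
\ee
Let $r$ be the largest number of functions among $Z_0\hat\kappa$, $Z_1\hat\kappa$, $Z_2\hat\kappa$ which are linearly independent over the ring $\R[D]$ of differential operators with constant coefficients. We claim that there are exactly $7-r$ functionally independent Killing tensors.

Let $\R(k)$ be the field of rational functions of $k$, and let $\B'$ be obtained from $\B$ by allowing denominators in $\R[k]$. By (a), the kernel of $X$ on $\B'$ is $\R(k)$. By (c) and (\ref{Yhat}), the classes of $Y_A\Phi$ in $\B'/X\B'$ span a vector space of dimension $r$ over $\R(k)$. An invertible linear transformation over $\R(k)$, followed by a shift by elements of $\B'$, therefore replaces the $J_A$ by new variables of two kinds. There are $3-r$ conserved quantities $C_\alpha$, and $r$ variables $W_\beta$ whose time derivatives lie in $\B'$ and are linearly independent modulo $X\B'$.

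For $v_1v_2\ne0$, the variables $\pi,\xi$ can be traded for $H,J_A$. In view of (b), any Killing tensor is then a polynomial in $H,C,W$ over $\B'$. The coefficient of each monomial in $H,C$ is conserved on its own. Write a nonzero coefficient as $K_m+K_{m-1}+\dots$, ordered by the degree in $W$, with $K_m\neq 0$. The two leading orders of the conservation law are
\be
XK_m=0,\qquad XK_{m-1}+\sum_\beta\dot W_\beta\frac{\partial K_m}{\partial W_\beta}=0,
\ee
where $X$ acts on the coefficients. By the first equation, $K_m$ has coefficients in $\R(k)$. By the second equation and the independence of the $\dot W_\beta$, all $\partial K_m/\partial W_\beta$ vanish, so $m=0$. Thus every Killing tensor is a rational function of the $7-r$ independent quantities $k,H,C$. Conversely, each $C_\alpha$ becomes a polynomial integral after multiplication by its denominator, and the homogeneous parts of such an integral are Killing tensors. This proves the claim.

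Maximal superintegrability thus means $r=0$. In this case one nonzero operator $P(D)$ annihilates all three functions $Z_A\hat\kappa$, and it can be chosen homogeneous. Euler's identity $\sum_AD_A(Z_A\hat\kappa)=-\hat\kappa$ then gives (\ref{crit}).

Conversely, let (\ref{crit}) hold with $P$ of degree $d$. By (c), $P(k)\Phi=XF$ for some $F\in\B_{d+1}$. Consider the polynomials of degree $d+1$ in momenta
\be\label{Q}
Q_A=PJ_A+Y_AF+\frac{\partial P}{\partial k_A}\left(\mu_AH-\nu_A\,v_i\xi_i\right).
\ee
The time derivative of $v_i\xi_i$ is $H+\Phi$, so (\ref{JY}) gives
$$
\dot Q_A=-PY_A\Phi+Y_A(P\Phi)-\nu_A\frac{\partial P}{\partial k_A}\Phi=0.
$$
Moreover, $v_i\xi_i=q_2(H-\Phi)/v_2-\sum_Bk_BJ_B/\nu_B$. At fixed $q,v,H$, the Jacobian matrix of $Q_A/\nu_A$ with respect to $J_B/\nu_B$ is therefore $P\delta_{AB}+k_B\,\partial P/\partial k_A$. Its determinant is $(d+1)P^3$, so the seven integrals $k_A,H,Q_A$ are independent. We arrive at the main result.

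\result{Theorem 1}{The metric (\ref{metric}) has exactly $7-r$ functionally independent Killing tensors. Its geodesic flow is maximally superintegrable if and only if (\ref{crit}) holds for a nonzero homogeneous polynomial $P$. If $P$ has degree $d$, seven independent integrals are given by $k_A$, $H$ and the Killing tensors (\ref{Q}) of rank $d+1$.}

For the metrics (\ref{FG}) with $b=0$, the function $\hat\kappa$ does not depend on $Z_1$. The choice $P=k_1$ then reproduces the maximal superintegrability found in \cite{FG}.

\medskip
The criterion can be solved explicitly. At fixed $q$, the function $P(k)$ is a binary form of degree $d$ in $v$. Assume that on $\Omega$ it is a nonzero multiple of $\prod_j(v_2-\lambda_j(q)v_1)$ with distinct, real or complex, $\lambda_j$. If $P$ has no repeated factors, this holds near a generic point after a linear change of $q$. The $\lambda_j$ are the slopes of the $d$ lines through $q$ which belong to the curve $P=0$ in the dual plane. Such lines form an algebraic web \cite{PP}.

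From $XP=0$ one gets $\partial_1\lambda_j+\lambda_j\partial_2\lambda_j=0$. Hence, for any function $\rho(q)$,
\be\label{pole}
X\,\frac{\rho\,v_1^2}{v_2-\lambda_jv_1}=v_1^2\,\partial_2\rho+\frac{v_1^3\left[\partial_1\rho+\partial_2(\lambda_j\rho)\right]}{v_2-\lambda_jv_1}.
\ee
Suppose that $P\Phi=XF$, and expand $F/P=G+\sum_j\rho_jv_1^2/(v_2-\lambda_jv_1)$ in partial fractions, with $G\in\B_1$. Since $X(F/P)=\Phi$ has no poles, each $\rho_j$ makes the square bracket in (\ref{pole}) vanish. This means that $\rho_j=\partial_2h_j$ and $\lambda_j\rho_j=-\partial_1h_j$ for some function $h_j$. After $XG$ is removed by a shift of $\xi$, one has
\be\label{web}
\Phi=v_1^2\,\partial_2^2\sum_{j=1}^dh_j,\qquad \partial_1h_j+\lambda_j\partial_2h_j=0 .
\ee
Conversely, (\ref{pole}) shows that any real $\Phi$ of this form obeys $P\Phi\in X\B$. So (\ref{web}) is the general solution. For real slopes it involves $d$ arbitrary functions of one variable, each constant along one family of lines of the web.

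\medskip
As an application, let us settle the case $b\ne0$ of (\ref{FG}), for which only quadratic integrals of the underlying mechanics were examined in \cite{FG}. By (\ref{FGk}), $\kappa$ depends on $y=q_2-\frac12bq_1^2$ alone, so $Z_0D_1+bZ_1D_2$ annihilates $\hat\kappa$. Commuting $P(D)$ with this vector field shows that the polynomials obeying (\ref{crit}) are preserved by the derivation $k_1\partial/\partial k_0+bk_2\partial/\partial k_1$. The derivation is nilpotent in each degree, so $P$ can be taken from its kernel. Using $k_1,k_2$ and $\Delta=k_1^2-2bk_0k_2$ as variables, one finds that the kernel is $\R[k_2,\Delta]$. We may therefore assume that
\be
P=k_2^e\prod_{j=1}^N\left(\Delta-2by_jk_2^2\right),\qquad y_j\in\mathbb{C}.
\ee
The operator $D_2$ maps $Z_0^{-n}\phi(y)$ to $Z_0^{-n-1}\phi'(y)$, and the $j$-th quadratic factor maps it to
$$
2bZ_0^{-n-2}\left[(y-y_j)\phi''+\left(n+\tfrac12\right)\phi'\right].
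$$
Starting from $n=4$, we see that (\ref{crit}) is a linear ordinary differential equation of order $e+2N$ for $V''$, regular away from the $y_j$. It is solved by the polynomials of degree less than $e+N$, and by the powers $(y-y_j)^{-7/2-l}$ with $l\geq0$ less than the multiplicity of $y_j$. These $e+2N$ functions form a basis of solutions on any interval free of the $y_j$. If some $y_j$ lies in the range of $y$, smoothness excludes the powers singular there and forces the analytic expressions on its two sides to agree.

It follows that {\it for $b\ne0$ the geodesic flow of (\ref{FG}) is maximally superintegrable if and only if $V$ is a finite sum
\be\label{V}
V(y)=\text{polynomial}+\sum_{j}\sum_{l\geq0}c_{jl}\,(y-y_j)^{-3/2-l},
\ee
with real or complex $y_j$ outside the range of $y$.} For instance, $V={\rm Re}\,(y-i)^{-3/2}$ gives a complete spacetime. The anti--self--dual metric with an irreducible third rank Killing tensor in \cite{CG} is, after the interchange of $x$ and $y$, of the form (\ref{FG}) with $b\neq0$ and a term $y^{-1/2}$ in $V$. It is not in the list (\ref{V}). Hence no Killing tensor of any rank adds a seventh independent integral to the six found there.

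\sect{4. Complete and compact spacetimes with Killing tensors of any rank}
Theorem 1 bounds the ranks from above. To see that high ranks are really needed, we superpose $d\geq2$ waves of the type considered in \cite{FG}, travelling in different directions:
\be\label{sup}
d\tau^2=-2\sum_{j=1}^df_j'(y-\lambda_jt)\,dt^2+2dtds+2dxdy .
\ee
Here the $\lambda_j$ are distinct real constants and the $f_j$ are smooth on $\R$. This is a complete metric of the form (\ref{metric}) with $q=(t,y)$, $\xi=(s,x)$. Put
\be
\ell_j=v_2-\lambda_jv_1,\qquad P=\prod_j\ell_j,\qquad S=v_1^2\sum_j\frac{f_j(q_2-\lambda_jq_1)}{\ell_j},\qquad F=PS .
\ee
Then $XS=\Phi$, and $F$ is polynomial in $v$. The variables $\Pi_i=\pi_i+\partial_iS$ and $\Xi_i=\xi_i-\partial S/\partial v_i$ evolve freely:
\be
\dot\Pi_i=0,\qquad \dot\Xi_i=\Pi_i,\qquad H=v_i\Pi_i .
\ee
Let $P_i$ and $P_{ik}$ denote the derivatives of $P$ with respect to $v$, and let $\epsilon_{ik}$ be antisymmetric with $\epsilon_{12}=1$. We define
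\begin{align}
I_0&=\frac1d\left(P_2\Pi_1-P_1\Pi_2\right),\label{I0}\\
I_i&=\epsilon_{ik}q_kI_0+\frac{d+1}{d(d-1)}\,P_{ik}q_kH-P\xi_i-P_i\,v_k\xi_k+\frac{\partial F}{\partial v_i}.\label{Ii}
\end{align}
Euler's identity gives
\be\label{vI}
\epsilon_{ik}v_kI_0=P\Pi_i-\frac1dP_iH=P\pi_i+\partial_iF-\frac1dP_iH .
\ee
Both $v_1I_0$ and $v_2I_0$ are thus polynomial in momenta, and hence so is $I_0$. All three functions are then homogeneous polynomials of degree $d$. The first is manifestly conserved. The last three terms in (\ref{Ii}) equal $-P\Xi_i-P_iv_k\Xi_k$, so
$$
\dot I_i=\epsilon_{ik}v_kI_0+\frac{d+1}{d}P_iH-P\Pi_i-P_iH=0
$$
by (\ref{vI}). We have obtained three Killing tensors of rank $d$.

Let us now find all the others. For $P\ne0$, Eq.~(\ref{vI}) can be solved for $\pi$. Eq.~(\ref{Ii}) can then be solved for $\xi$, because $\det(P\delta_{ik}+P_iv_k)=(d+1)P^2$. In particular, $k_A,H,I_A$ are functionally independent. By (b), any Killing tensor $K$, multiplied by a power of $P$, is a polynomial in $H,I_A$ over $\B$. Its coefficients are annihilated by $X$, so (a) gives
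\be\label{PK}
P^NK=\mathcal{Q}(k_0,k_1,k_2,H,I_0,I_1,I_2),
\ee
where $\mathcal Q$ is a polynomial with constant coefficients.

It remains to cancel $P^N$. Fix $j$, and set $u=q_2-\lambda_jq_1$ and $\gamma=\prod_{l\ne j}(\lambda_j-\lambda_l)$. On the hypersurface $\ell_j=0$ one has $P_2=\gamma v_1^{d-1}$, $P_1=-\lambda_jP_2$ and $F=\gamma v_1^{d+1}f_j(u)$. Eq.~(\ref{vI}) and the contraction of (\ref{Ii}) with $v_i$ yield
\begin{align}
&k_0=-v_1u,\qquad I_0=\frac{\gamma}{d}\,v_1^{d-2}H-\gamma v_1^df_j'(u),\nonumber\\
&I_1+\lambda_jI_2=uI_0+\frac{d+1}{d}\,\gamma v_1^{d-2}uH+(d+1)\gamma v_1^df_j(u).
\end{align}
On this hypersurface, the six functions $v_1,k_0,H,I_0,I_1,I_2$ are therefore related to $v_1,u,H,f_j'(u),f_j(u),I_2$ by a rational transformation with a rational inverse. At fixed $u$, the quantities $v_1\ne0$, $H$ and $I_2$ take arbitrary values, as one sees by varying $v_1$, $\pi_1$ and $\xi_1$ in turn. Any polynomial relation among the six functions would thus imply one among $u,f_j(u),f_j'(u)$.

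Suppose there is no such relation. If $\ell_j$ divides the prefactor in (\ref{PK}), then $\mathcal Q$ vanishes on the hypersurface, so it is divisible by $\ell_j$ as a polynomial in seven variables. Cancelling the factors one at a time leads to the following conclusion.

\result{Theorem 2}{Let $d\geq2$, and let $u,f_j(u),f_j'(u)$ be algebraically independent for each $j$. Then the complete self--dual metric (\ref{sup}) has a maximally superintegrable geodesic flow, and its algebra of Killing tensors is the polynomial ring
$$
\R[k_0,k_1,k_2,H,I_0,I_1,I_2]
$$
with generators of ranks $1,1,1,2,d,d,d$. In particular, $I_0,I_1,I_2$ are irreducible, and any seven independent Killing tensors include at least three of rank $d$ or higher.}

The hypothesis holds for the Gaussian profile $f_j'(u)=e^{-u^2}$ used in \cite{FG}. Indeed, $e^{-u^2}$ is transcendental over $\R(u)$. Its primitive is not elementary, by Liouville's theorem \cite{Ro}, and so is not algebraic over $\R(u,e^{-u^2})$. This is true on every interval, so these Killing tensors are irreducible even locally.

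\medskip
The same method applies to compact spacetimes. If $\Phi_{ij}$ is $2\pi$--periodic in $q_1,q_2$, the metric (\ref{metric}) descends to the torus $T^4=\R^4/2\pi\mathbb{Z}^4$ and remains complete. These Ricci--flat metrics are known from \cite{Pe} (see also \cite{DW}). Expand
$$
\Phi=\sum_{n\in\mathbb{Z}^2}\Phi_n(v)e^{in\cdot q}.
$$
The Fourier coefficients of the curvature are $\kappa_n=-\Phi_n(n_2,-n_1)$. Hence, for $n\ne0$, the linear form $n\cdot v$ divides $\Phi_n(v)$ exactly when $\kappa_n=0$. Assume that the metric is not flat, and let $d$ be the number of lines through the origin which contain some $n$ with $\kappa_n\ne0$. By (b), a Killing tensor on the torus is both polynomial and periodic in $\xi$, so it does not depend on $\xi$.

Suppose first that $d$ is finite. Choose a primitive lattice vector $n^{(j)}$ on each line, and put
\be
\ell_j=n^{(j)}\cdot v,\qquad P=\prod_j\ell_j,\qquad S=\sum_{n\ne0}\frac{\Phi_n(v)}{i\,n\cdot v}\,e^{in\cdot q},\qquad F=PS .
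\ee
Each Fourier coefficient of $F$ is a polynomial in $v$, of norm at most a constant times that of $\Phi_n$. So $F$ is smooth and periodic. Since $XS=\Phi-\Phi_0(v)$, the $\Pi_i$ are still conserved, and (\ref{vI}) holds with $H-\Phi_0$ in place of $H$. Eq.~(\ref{I0}) thus defines a Killing tensor of rank $d$ on the torus.

As before, any Killing tensor obeys $P^NK=\mathcal Q(v_1,v_2,H,I_0)$, where $k_0$ is now excluded by periodicity. For $\ell_j=0$ and $v\ne0$, the surviving Fourier modes of $F$ are those on the $j$-th line with $\kappa_n\ne0$. The gradient $\partial_iF$ is then not constant in $q$, and by (\ref{vI}) the function $I_0$ takes infinitely many values at fixed $v$ and $H$. It follows again that each factor $\ell_j$ can be cancelled.

Suppose now that $d$ is infinite. After multiplication by a power of $v_1$, a Killing tensor is a polynomial in $H$ and $\pi_2$ with periodic coefficients in $\B$. Let $K_m\pi_2^m+K_{m-1}\pi_2^{m-1}+\dots$, with $K_m\ne0$, be the coefficient of some power of $H$. Its conservation requires that $K_m$ depend on $v$ only and that $XK_{m-1}=mK_m\partial_2\Phi$. If $m>0$, the Fourier expansion of this equation shows that $n\cdot v$ divides $K_m$ whenever $n_2\kappa_n\ne0$. That is impossible for infinitely many lines, so $m=0$. The power of $v_1$ cancels because $v_2$ and $H$ are independent on the hypersurface $v_1=0$.

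\result{Theorem 3}{For a non--flat metric (\ref{metric}) on $T^4$, the algebra of Killing tensors is the polynomial ring $\R[v_1,v_2,H,I_0]$, with $I_0$ of rank $d$, if $d$ is finite. It is $\R[v_1,v_2,H]$ if $d$ is infinite.}

The generators do not involve $\xi$, so they are in involution. The flow on the torus is therefore Liouville integrable by Killing tensors precisely when $d$ is finite. The choice $f_j'(u)=\cos u$, $\lambda_j=j$ in (\ref{sup}) gives a compact self--dual vacuum spacetime with an irreducible Killing tensor of any prescribed rank $d\geq2$.

\sect{5. Higher--dimensional generalizations}
The criterion extends to the metrics of signature $(2,n+2)$
\be\label{high}
d\tau^2=2dq_id\xi_i-2\Phi_{ij}(q)dq_idq_j+\sum_{a=1}^n\left(dw_a+A_{ai}(q)dq_i\right)^2 .
\ee
Each $dA_a$ is a function of $q$ times the parallel totally null form $dq_1\wedge dq_2$. The divergences and quadratic contractions of these forms vanish, so (\ref{high}) is Ricci--flat by the Kaluza--Klein formulas. Let $p_a$ be conjugate to $w_a$, and write $A_a=A_{ai}v_i$. The Hamiltonian is
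\be
H=v_i\pi_i+\Psi+\tfrac12p^2,\qquad \Psi=\Phi-p\cdot A .
\ee
The equations of motion are (\ref{eom}) with $\Psi$ in place of $\Phi$, supplemented by $\dot p_a=0$ and $\dot w_a=p_a-A_a$. On $\R^{n+4}$ the flow is again complete. We keep the notation $\hat\kappa=\hat\Phi$, and note that $\hat A_a$ is the extension of $\partial_2A_{a1}-\partial_1A_{a2}$ homogeneous of degree $-3$.

Suppose that a nonzero homogeneous $P$ of degree $d$ satisfies
\be\label{crit2}
P(D)\hat\kappa=0,\qquad P(D)\hat A_a=0,\qquad a=1,\dots,n .
\ee
By (c), $P\Phi=XF$ and $PA_a=XF_a$. The time derivative of $v_i\xi_i+p\cdot w$ is $H+\frac12p^2+\Psi$. The computation following (\ref{Q}) then shows that
\begin{align}
Q_A&=PJ_A+Y_A\Big(F-\sum_ap_aF_a\Big)+\frac{\partial P}{\partial k_A}\left[\mu_A\left(H+\tfrac12p^2\right)-\nu_A\left(v_i\xi_i+p\cdot w\right)\right],\nonumber\\
T_a&=P\,(v_1w_a-q_1p_a)+v_1F_a
\end{align}
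are Killing tensors of rank $d+1$. At generic fixed $q,v,p$, the $T_a$ determine $w_a$, after which $H$ and $Q_A$ determine $\pi$ and $\xi$. Hence the $2n+7$ integrals $k_A,p_a,H,T_a,Q_A$ are independent.

For the converse, observe that (b) now holds for $\xi$ and $w$ together. If terms are ordered by their degree in $(\pi,p)$, the part of the time derivative which raises the degree is
$$
\Big(\pi_i-\sum_ap_aA_{ai}\Big)\frac{\partial}{\partial\xi_i}+\sum_ap_a\frac{\partial}{\partial w_a}.
$$
At fixed $q$ this is the flat Killing operator, up to a linear change of momenta, so the same induction applies.

The counting argument of Sect.~3 can then be repeated over the field $\R(k,p)$. The variables $J_A$ are supplemented by $v_1w_a-q_1p_a$, whose time derivatives are $-v_1A_a$. One finds that $2n+7$ independent Killing tensors exist only if some nonzero polynomial $M(k,p)$ multiplies all $Y_A\Psi$ and $A_a$ into $X\B[p]$. Let $M_0(k)$ be a nonzero coefficient in the part of $M$ of lowest degree in $p$. Then $M_0Y_A\Phi$ and $M_0A_a$ lie in $X\B$. By (c), (\ref{Yhat}) and Euler's identity, (\ref{crit2}) holds for any nonzero homogeneous part of $k_1k_2M_0$.

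\result{Theorem 4}{The geodesic flow of (\ref{high}) is maximally superintegrable if and only if (\ref{crit2}) holds for a nonzero homogeneous polynomial $P$. Killing tensors of rank at most $\deg P+1$, together with the metric, then suffice.}

The higher--dimensional metrics of \cite{FG} have the form (\ref{high}) with $A_a=a_a(y)v_1$ and with $\Phi_{ij}$ depending on $y$ only. They satisfy (\ref{crit2}) with $P=k_1$. Contrary to the statement in \cite{FG}, their geodesic flows are therefore maximally superintegrable in every dimension. The count made there omits the Killing vectors $w_ap_x-yp_a+p_s\int^ya_a(y')dy'$.

\sect{6. Conclusion}
We have shown that, for self--dual vacuum metrics with a covariantly constant vector, maximal superintegrability is governed by an algebraic curve in the plane of lines. The spacetimes of \cite{FG} correspond to a curve of degree one. Unions of $d$ concurrent lines give complete spacetimes whose Killing tensors are known in all ranks and include three irreducible ones of rank $d$. They also give compact integrable spacetimes with one such tensor. This answers, in four dimensions, the call in \cite{CG} for complete examples and for higher ranks.

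Several questions remain. We have determined the full algebra of Killing tensors only for the metrics of Sect.~4, and it would be interesting to do so for an arbitrary curve. Self--dual metrics without a parallel vector are outside the scope of our method. So are Lorentzian vacuum metrics, since the construction relies on a totally null parallel two--plane.

\end{document}
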